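\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\lr}{\lambda_{(\mathrm{ridge})}}
\newcommand{\Rreg}{\mathscr R_n^{(\mathrm{reg})}}

\title{A short proof of the convergence of PINNs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Physics-informed neural networks (PINNs) are trained on a sampled version of a partial differential equation (PDE), and may overfit the sample. Doum\`eche, Biau, and Boyer proved that a slowly vanishing ridge penalty makes them risk-consistent for all polynomial PDE systems. We prove this theorem in about one page, using the product rule, Hoeffding's inequality, and the Borel--Cantelli lemma. The proof needs weaker assumptions and allows the penalty to vanish faster. Its only analytic ingredient is a degree count: differentiating a $\tanh$ network with $H$ hidden layers, in an input or in a weight, raises its degree in the weights by at most $H$. For linear systems, we also give short proofs of the accompanying strong convergence results, in a stronger norm and without compactness or entropy arguments.
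\end{abstract}

\section{Introduction}

\paragraph{Physics-informed neural networks}
A PINN \citep{raissi} is a neural network fitted to a differential equation, to its boundary conditions, and possibly to noisy measurements. One speaks of hybrid modeling when measurements are present, and of a PDE solver otherwise. In both cases the equation is enforced only at finitely many collocation points. The method is called risk-consistent if, as these points become numerous, the trained network also minimizes the risk in which the equation is enforced on the whole domain.

\citet{dbb}, hereafter DBB, showed that this can fail without regularization. Their main theorem (Theorem 4.6 of that paper) states that an explicit ridge penalty restores risk-consistency, for linear and nonlinear systems. All their further convergence results for PINNs (Theorems 4.7, 5.7, 5.8, and 5.13) rest on it.

\paragraph{Related work and contributions}
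The original proof is the only one we know. It bounds the derivatives of a network by an induction based on the Fa\`a di Bruno formula (DBB, Proposition 4.2), and their Lipschitz constants in the weights by a second, longer induction (Proposition F.1). It then derives a uniform law of large numbers from Dudley's entropy integral and McDiarmid's inequality (Theorem F.2), checks the hypotheses of that law for each loss (Propositions F.3 and F.4), and concludes by splitting the parameter space into three regions.

We replace the two inductions and the two verifications by the single inclusion \eqref{eq:key}, which treats inputs and weights alike and never requires a formula for a higher derivative. We replace chaining by a union bound over one grid. The Lipschitz constant then determines only the mesh, and no longer multiplies the stochastic error, which is why smaller penalties become admissible. Finally, one ball takes the place of the three regions.

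The ingredients have precedents. That the neurons of a sigmoidal network satisfy polynomial differential equations (they form a Pfaffian chain) underlies the VC bounds of \citet{km}, which \citet{tepakbong} extend to derivatives of $\tanh$ networks. We use the same structure, but count the degree in the weights only, and need no theorem on Pfaffian functions. Covering a bounded parameter set and applying Hoeffding's inequality is standard \citep[e.g.,][]{berner}. The closest instance is \citet{deryck}, for PINNs with bounded weights and Kolmogorov equations. Letting that set grow with the sample is the method of sieves \citep[e.g.,][]{white}. From DBB we keep two ideas: bounding the weights by comparison with the zero network, and viewing a Sobolev penalty as extra equations. None of their lemmas is used.

For linear systems, we use the elementary theory of Tikhonov regularization \citep{engl}; see \citet{zeinhofer} for related coercivity arguments for PINNs. For hybrid modeling, we adapt the stability method of \citet{bousquet} and \citet{zhang}. Faster rates are known for related kernel estimators under further assumptions on the design and the noise \citep{kernel,minimax}.

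\paragraph{Overview}
Section \ref{sec:frame} fixes the setting. Section \ref{sec:cons} states the main result, Theorem \ref{thm:main}, and its large-width version. Section \ref{sec:strong} treats strong convergence. The proofs are in the Appendix. That of Theorem \ref{thm:main} consists of Appendices \ref{app:growth} and \ref{app:main}, which can be read independently of the other appendices.

\section{The framework}\label{sec:frame}

\paragraph{Notation}
We follow the notation of DBB. The set $\Omega\subset\R^{d_1}$ is a bounded Lipschitz domain and $\|\cdot\|_2$ is the Euclidean norm. A function belongs to $C^\infty(\bar\Omega,\R^{d_2})$ if it is continuous on $\bar\Omega$, smooth on $\Omega$, and each of its derivatives is bounded. We write
\[
\|u\|_{C^K(\Omega)}=\max_{|\alpha|\leqslant K}\sup_\Omega\|\partial^\alpha u\|_2,
\qquad
\|u\|_{H^s(\Omega)}^2=\frac1{|\Omega|}\sum_{|\alpha|\leqslant s}\int_\Omega\|\partial^\alpha u\|_2^2 .
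\]

\paragraph{Hybrid modeling and PDE solvers}
The physical model consists of differential operators $\mathscr F_1,\dots,\mathscr F_M$ and of a bounded measurable function $h:E\to\R^{d_2}$, where $E\subseteq\partial\Omega$. The measurements $(\bX_i,Y_i)_{1\leqslant i\leqslant n}$ are i.i.d.~copies of $(\bX,Y)\in\Omega\times\R^{d_2}$, with $Y=u^\star(\bX)+\varepsilon$ and $\EE(\varepsilon\mid\bX)=0$. There are two i.i.d.~sequences of collocation points: the $\bX_j^{(e)}$ have law $\mu_E$ on $E$, and the $\bX_\ell^{(r)}$ are uniform on $\Omega$. Given $\lambda_d,\lambda_e\geqslant0$, the empirical and theoretical risks are
\begin{align*}
R_{n,n_e,n_r}(u)&=\frac{\lambda_d}n\sum_{i=1}^n\|u(\bX_i)-Y_i\|_2^2
+\frac{\lambda_e}{n_e}\sum_{j=1}^{n_e}\|(u-h)(\bX_j^{(e)})\|_2^2
+\frac1{n_r}\sum_{k=1}^M\sum_{\ell=1}^{n_r}\mathscr F_k(u,\bX_\ell^{(r)})^2,\\
\mathscr R_n(u)&=\frac{\lambda_d}n\sum_{i=1}^n\|u(\bX_i)-Y_i\|_2^2
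+\lambda_e\int_E\|u-h\|_2^2\,d\mu_E
+\frac1{|\Omega|}\sum_{k=1}^M\int_\Omega\mathscr F_k(u,\bx)^2d\bx .
\end{align*}
A PDE solver corresponds to $\lambda_d=0$. The number $n$ stays fixed, while $N=\min(n_e,n_r)$ tends to infinity.

\paragraph{The class of neural networks}
A network with $H\geqslant1$ hidden layers $z_1,\dots,z_H\in\R^D$ is given by
\[
z_0=\bx,\qquad z_k=\tanh(W_kz_{k-1}+b_k)\quad(1\leqslant k\leqslant H),\qquad u_\theta(\bx)=W_{H+1}z_H+b_{H+1},
\]
where $\tanh$ acts on each coordinate. The vector $\theta\in\R^Q$ lists the entries of all the $W_k$ and $b_k$, and $\NN_H(D)=\{u_\theta:\theta\in\R^Q\}$. Padding with zeros shows that these classes increase with $D$. The following form of universal approximation is needed only when $D\to\infty$.

\begin{prop}[Density]\label{prop:density}
For all $H\geqslant1$ and $K\geqslant0$, the set $\bigcup_D\NN_H(D)$ is dense in $C^\infty(\bar\Omega,\R^{d_2})$ for the norm $\|\cdot\|_{C^K(\Omega)}$.
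\end{prop}

\section{Consistency of ridge PINNs for polynomial PDE systems}\label{sec:cons}

We first recall the estimator and the equations to which the theorem applies.

\begin{defi}[Ridge PINNs]
For $\lr>0$, let
\[
R^{(\mathrm{ridge})}(\theta)=R_{n,n_e,n_r}(u_\theta)+\lr\|\theta\|_2^2 .
\]
A sequence $\hat\theta_p=\hat\theta(p,n_e,n_r,D)$ is minimizing if $R^{(\mathrm{ridge})}(\hat\theta_p)\to\inf R^{(\mathrm{ridge})}$ as $p\to\infty$.
\end{defi}

Such a sequence may oscillate between several minimizers, so the inner limits below need not exist. Each statement on iterated limits is proved for every choice of $\liminf$ or $\limsup$ in place of each $\lim$.

\begin{defi}[Polynomial operators and their degree]
An operator $\mathscr F(u,\bx)$ is polynomial if it is a finite sum of monomials
\begin{equation}\label{eq:mono}
\phi(\bx)\prod_{j=1}^J\partial^{\alpha_j}u_{i_j}(\bx),
\end{equation}
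where $J\geqslant0$, factors may be repeated, and $\phi$ is bounded and measurable. Its degree $\deg(\mathscr F)$ is the largest value of $\sum_j(1+|\alpha_j|)$ over its monomials.
\end{defi}

From now on the $\mathscr F_k$ are polynomial, and $q=\max(1,\deg(\mathscr F_1),\dots,\deg(\mathscr F_M))$. The two losses that are sampled at the collocation points are
\[
f_e(\theta,\bx)=\lambda_e\|u_\theta(\bx)-h(\bx)\|_2^2\quad(\bx\in E),
\qquad
f_r(\theta,\bx)=\sum_{k=1}^M\mathscr F_k(u_\theta,\bx)^2\quad(\bx\in\Omega).
\]
The next proposition is the only estimate on networks that the main theorem requires.

\begin{prop}[Growth of the losses]\label{prop:growth}
Fix $H$ and $D$. There is a constant $C>0$ such that, for $f\in\{f_e,f_r\}$, all $\rho\geqslant1$, all $\|\theta\|_2\leqslant\rho$, and all $\bx$,
\[
0\leqslant f(\theta,\bx)\leqslant C\rho^{2Hq}
\qquad\text{and}\qquad
\|\nabla_\theta f(\theta,\bx)\|_2\leqslant C\rho^{3Hq}.
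\]
\end{prop}

A penalty $\lr\geqslant N^{-\kappa}$ confines the weights to a ball whose radius is of order $N^{\kappa/2}$. On this ball the losses are $O(N^{\kappa Hq})$, and their averages concentrate as soon as $\kappa Hq<1/2$. This explains the condition in the theorem.

\begin{thm}[Risk-consistency]\label{thm:main}
Fix $H,D\geqslant1$ and $0<\kappa<1/(2Hq)$. Suppose that $\lr\geqslant N^{-\kappa}$ and that $\lr\to0$ as $N\to\infty$. Then, almost surely, all minimizing sequences satisfy
\[
\lim_{n_e,n_r\to\infty}\lim_{p\to\infty}\mathscr R_n(u_{\hat\theta_p})=\inf_{u\in\NN_H(D)}\mathscr R_n(u).
\]
\end{thm}

Together with Proposition \ref{prop:density}, this gives the large-width limit.

\begin{thm}[Absence of asymptotic bias]\label{thm:bias}
With $H$ and $\lr$ as in Theorem \ref{thm:main}, almost surely,
\[
\lim_{D\to\infty}\lim_{n_e,n_r\to\infty}\lim_{p\to\infty}\mathscr R_n(u_{\hat\theta_p})=\inf_{u\in C^\infty(\bar\Omega,\R^{d_2})}\mathscr R_n(u).
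\]
\end{thm}

Theorems 4.6 and 4.7 of DBB are the special case in which $H\geqslant2$, $h$ is Lipschitz, the coefficients $\phi$ belong to $C^\infty(\bar\Omega,\R)$, and $\lr=N^{-\kappa}$ with
\[
\kappa=\frac1{12+4H(1+(2+H)\max_k\deg(\mathscr F_k))}.
\]
Indeed, such $h$ and $\phi$ are bounded, and this denominator exceeds $2Hq$.

\paragraph{Practical considerations}
The admissible range of $\kappa$ depends neither on the width nor on the dimension. For the Navier--Stokes system ($q=3$) and $H=2$, any $\kappa<1/12$ is allowed, whereas the formula above gives $1/116$. Unlike DBB, we do not track the dependence of the constants on $D$. It plays no role in either theorem, but it would be needed to let $D$ grow with $N$ at an explicit rate.

\section{Strong convergence for linear PDE systems}\label{sec:strong}

In this section the $\mathscr F_k$ are affine of order $K$, meaning that their monomials \eqref{eq:mono} have $J\leqslant1$ and involve derivatives of order at most $K$. We fix an integer $m\geqslant\max(\lfloor d_1/2\rfloor,K)$ and set $V=H^{m+1}(\Omega,\R^{d_2})$. By the Sobolev embedding (Appendix \ref{app:density}), elements of $V$ have continuous representatives, which we always use, and
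\begin{equation}\label{eq:embed}
\sup_{\bar\Omega}\|u\|_2\leqslant c\,\|u\|_{H^{\lfloor d_1/2\rfloor+1}(\Omega)}\leqslant c\,\|u\|_V,
\end{equation}
where $c$ depends only on $\Omega$.

\subsection{Sobolev regularization}

For $\lambda_t>0$, the regularized risks are $\Rreg(u)=\mathscr R_n(u)+\lambda_t\|u\|_V^2$ and
\[
R^{(\mathrm{reg})}(\theta)=R^{(\mathrm{ridge})}(\theta)+\frac{\lambda_t}{n_r}\sum_{\ell=1}^{n_r}\sum_{|\alpha|\leqslant m+1}\|\partial^\alpha u_\theta(\bX_\ell^{(r)})\|_2^2 .
\]
Throughout the section, $(\hat\theta_p)$ is a minimizing sequence of $R^{(\mathrm{reg})}$, and $N^{-\kappa}\leqslant\lr\to0$ for some $0<\kappa<1/(2H(m+2))$. This covers the choice made by DBB.

\begin{thm}[Strong convergence]\label{thm:strong}
The risk $\Rreg$ has a unique minimizer $\hat u_n$ over $V$ and, almost surely,
\[
\lim_{D\to\infty}\lim_{n_e,n_r\to\infty}\lim_{p\to\infty}\|u_{\hat\theta_p}-\hat u_n\|_{H^{m+1}(\Omega)}=0 .
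\]
\end{thm}

\subsection{The PDE solver case}

Let $\lambda_d=0$ and $\lambda_e>0$. As in the proof given by DBB, a solution of the PDE system is a function whose theoretical risk is zero. In particular, the boundary condition is understood $\mu_E$-almost everywhere.

\begin{thm}[Convergence to the solution]\label{thm:solver}
If the system has a unique solution $u^\star$ in $V$, then, almost surely,
\[
\lim_{\lambda_t\to0}\lim_{D\to\infty}\lim_{n_e,n_r\to\infty}\lim_{p\to\infty}\|u_{\hat\theta_p}-u^\star\|_{H^{m+1}(\Omega)}=0 .
\]
\end{thm}

Theorems 5.7 and 5.8 of DBB give these two limits in the weaker norm of $H^m(\Omega)$.

\subsection{The hybrid modeling case}

Let $\mu_\bX$ be the law of $\bX$. The statistical error and the physics inconsistency of $u\in V$ are
\[
\err(u)=\int_\Omega\|u-u^\star\|_2^2\,d\mu_\bX,
\qquad
\PI(u)=\lambda_e\int_E\|u-h\|_2^2\,d\mu_E+\frac1{|\Omega|}\sum_{k=1}^M\int_\Omega\mathscr F_k(u,\bx)^2d\bx .
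\]

\begin{thm}[Statistical and physical consistency]\label{thm:hybrid}
Suppose that $u^\star\in V$ and $\sigma^2=\EE\|\varepsilon\|_2^2<\infty$, and put $A=\|u^\star\|_V^2+4c^2\sigma^2$. For $n\geqslant2$, take $\lambda_t=1/\log n$ and $\lambda_d=n^{1/2}/\log n$. Then
\begin{align*}
\EE\Big[\lim_{D\to\infty}\lim_{n_e,n_r\to\infty}\lim_{p\to\infty}\err(u_{\hat\theta_p})\Big]&\leqslant(1+2c^2)^2\,\frac{\PI(u^\star)\log n+A}{n^{1/2}},\\
\EE\Big[\lim_{D\to\infty}\lim_{n_e,n_r\to\infty}\lim_{p\to\infty}\PI(u_{\hat\theta_p})\Big]&\leqslant\PI(u^\star)+\frac A{\log n}.
\end{align*}
If $\hat\theta_p=\hat\theta$ is a measurable exact minimizer and $\varepsilon$ has moments of all orders, the limits may be moved outside the expectations.
\end{thm}

Theorem 5.13 of DBB has the rate $\log^2(n)/n^{1/2}$, and assumes that the noise is symmetric and independent of $\bX$.

\begin{remark}[Two differences with the printed statement]
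Our constant involves $\|u^\star\|_V^2$. So does the first bound of Proposition 5.11 in DBB, although the square is absent from their constant $\Lambda$. Moreover, DBB write the limits outside the expectation, which cannot be done for arbitrary minimizing sequences. To see this, let $\tau$ be an integer-valued function of $\bX_1^{(r)}$ with $\pi_p=\PP(\tau\geqslant p)>0$ for all $p$. On the event $\{\tau\geqslant p\}$, replace the $p$th network by a constant of norm $p/\pi_p$. Only finitely many terms change, so the sequence is still minimizing. However, for large $p$, its expected error is at least $\pi_p(p/\pi_p-c\|u^\star\|_V)^2$, which tends to infinity.
\end{remark}

\section{Conclusion}

The consistency of ridge PINNs follows from two facts: the penalty keeps the weights in a slowly growing ball, and the losses and their gradients grow polynomially in the weights. The second fact is a consequence of $\tanh'=1-\tanh^2$. For linear systems, strong convergence then amounts to completing a square. We have not determined the largest exponent $\kappa$ for which consistency holds.

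\begin{thebibliography}{99}

\bibitem[Adams and Fournier(2003)]{adams}
R.A. Adams and J.J.F. Fournier. \emph{Sobolev Spaces}. Academic Press, 2nd edition, 2003.

\bibitem[Berner et~al.(2020)]{berner}
J. Berner, P. Grohs, and A. Jentzen. Analysis of the generalization error: Empirical risk minimization over deep artificial neural networks overcomes the curse of dimensionality in the numerical approximation of Black--Scholes partial differential equations. \emph{SIAM J. Math. Data Sci.}, 2:631--657, 2020.

\bibitem[Bousquet and Elisseeff(2002)]{bousquet}
O. Bousquet and A. Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.}, 2:499--526, 2002.

\bibitem[De~Ryck and Mishra(2022)]{deryck}
T. De Ryck and S. Mishra. Error analysis for physics informed neural networks (PINNs) approximating Kolmogorov PDEs. \emph{Adv. Comput. Math.}, 48:79, 2022.

\bibitem[Doum\`eche(2026)]{minimax}
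N. Doum\`eche. Minimax rates for imperfect physics-informed regression. \emph{arXiv:2610.29532}, 2026.

\bibitem[Doum\`eche et~al.(2023)]{dbb}
N. Doum\`eche, G. Biau, and C. Boyer. On the convergence of PINNs. \emph{arXiv:2305.01240}, 2023.

\bibitem[Doum\`eche et~al.(2024)]{kernel}
N. Doum\`eche, F. Bach, G. Biau, and C. Boyer. Physics-informed machine learning as a kernel method. \emph{arXiv:2402.07514}, 2024.

\bibitem[Engl et~al.(1996)]{engl}
H.W. Engl, M. Hanke, and A. Neubauer. \emph{Regularization of Inverse Problems}. Kluwer, 1996.

\bibitem[Hoeffding(1963)]{hoeffding}
W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[Hornik(1991)]{hornik}
K. Hornik. Approximation capabilities of multilayer feedforward networks. \emph{Neural Netw.}, 4:251--257, 1991.

\bibitem[Karpinski and Macintyre(1997)]{km}
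M. Karpinski and A. Macintyre. Polynomial bounds for VC dimension of sigmoidal and general Pfaffian neural networks. \emph{J. Comput. Syst. Sci.}, 54:169--176, 1997.

\bibitem[Raissi et~al.(2019)]{raissi}
M. Raissi, P. Perdikaris, and G.E. Karniadakis. Physics-informed neural networks: A deep learning framework for solving forward and inverse problems involving nonlinear partial differential equations. \emph{J. Comput. Phys.}, 378:686--707, 2019.

\bibitem[Tepakbong et~al.(2026)]{tepakbong}
N. Tepakbong, J. Fan, X. Zhou, and D.-X. Zhou. $H^2(\Omega)$ a priori error bounds for boundary-adapted PINNs solving elliptic Dirichlet problems. \emph{arXiv:2607.19167}, 2026.

\bibitem[White(1990)]{white}
H. White. Connectionist nonparametric regression: Multilayer feedforward networks can learn arbitrary mappings. \emph{Neural Netw.}, 3:535--549, 1990.

\bibitem[Zeinhofer et~al.(2025)]{zeinhofer}
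M. Zeinhofer, R. Masri, and K.-A. Mardal. A unified framework for the error analysis of physics-informed neural networks. \emph{IMA J. Numer. Anal.}, 2025.

\bibitem[Zhang(2003)]{zhang}
T. Zhang. Leave-one-out bounds for kernel methods. \emph{Neural Comput.}, 15:1397--1437, 2003.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:density}}\label{app:density}

We use two classical results, in which $s$ and $K$ are nonnegative integers.
\begin{itemize}
\item[(S)] On a bounded Lipschitz domain, the restrictions of functions in $C_c^\infty(\R^{d_1})$ are dense in $H^s(\Omega)$. If $s>K+d_1/2$, then $H^s(\Omega)$ embeds continuously in the H\"older space $C^{K,\beta}(\bar\Omega)$ for some $\beta>0$ \citep[Theorems 3.22 and 4.12]{adams}.
\item[(U)] Every function in $C^K(\R^{d_1})$ can be approximated by $\tanh$ networks with one hidden layer, uniformly on any compact set, together with its derivatives up to order $K$ \citep[Theorem 3]{hornik}.
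\end{itemize}
A function in $C^\infty(\bar\Omega,\R^{d_2})$ lies in every $H^s(\Omega)$. By (S), it is a $C^K(\Omega)$ limit of smooth functions on $\R^{d_1}$. Applying (U) to each coordinate settles the case $H=1$.

If $v$ is a network with $H$ hidden layers and $t\neq0$, then $v_t=t^{-1}\tanh(tv)$ is a network with $H+1$ hidden layers. Since $\tanh(y)/y$ extends smoothly by $1$ at $y=0$, the map $(t,\bx)\mapsto v_t(\bx)$ extends smoothly to $\R\times\R^{d_1}$, with $v_0=v$. Hence $v_t\to v$ in $C^K(\Omega)$ as $t\to0$, and the result follows by induction on $H$.\qed

\section{Proofs of Section \ref{sec:cons}}\label{app:cons}

\subsection{Proof of Proposition \ref{prop:growth}}\label{app:growth}

Let $\mathcal P_j$ be the space of functions of $(\theta,\bx)$ that can be written as a polynomial in the coordinates of $\theta,z_0,\dots,z_H$, of degree at most $j$ in $\theta$. The degree in the $z_k$ is unrestricted. These spaces increase with $j$, and $\mathcal P_i\mathcal P_j\subseteq\mathcal P_{i+j}$. Since $\Omega$ is bounded and $|\tanh|\leqslant1$, each element of $\mathcal P_j$ is $O(\rho^j)$, uniformly over $\|\theta\|_2\leqslant\rho$ and $\bx\in\bar\Omega$, for $\rho\geqslant1$.

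Let $\partial$ denote differentiation in any one coordinate of $\theta$ or $\bx$. Then $\partial z_0$, $\partial W_k$, and $\partial b_k$ are constants and, coordinatewise,
\[
\partial z_k=(1-z_k^2)\big((\partial W_k)z_{k-1}+W_k\,\partial z_{k-1}+\partial b_k\big).
\]
By induction on $k$, the coordinates of $\partial z_k$ lie in $\mathcal P_k\subseteq\mathcal P_H$. The product rule therefore gives
\begin{equation}\label{eq:key}
\partial\,\mathcal P_j\subseteq\mathcal P_{j+H}.
\end{equation}

The coordinates of $u_\theta$ lie in $\mathcal P_1\subseteq\mathcal P_H$. By \eqref{eq:key}, those of $\partial^\alpha u_\theta$ lie in $\mathcal P_{H(1+|\alpha|)}$, so the product of derivatives in \eqref{eq:mono} lies in $\mathcal P_{Hq}$. Expanding the squares shows that $f_e$ and $f_r$ are finite sums of terms $\psi(\bx)g(\theta,\bx)$, with $\psi$ bounded and $g\in\mathcal P_{2Hq}$. This proves the first bound. By \eqref{eq:key} again, the coordinates of $\nabla_\theta g$ lie in $\mathcal P_{2Hq+H}\subseteq\mathcal P_{3Hq}$, which proves the second.\qed

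\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Fix $\gamma$ such that $\kappa/2<\gamma<1/(4Hq)$, and let $B_\nu=\{\theta\in\R^Q:\|\theta\|_2\leqslant\nu^\gamma\}$ for integers $\nu\geqslant1$.

\paragraph{Step 1: The two risks are uniformly close on $B_N$}
Let $f$ be $f_e$ or $f_r$, let $(\xi_i)$ be the corresponding collocation points, and put
\[
Z_\nu(\theta)=\frac1\nu\sum_{i=1}^\nu f(\theta,\xi_i)-\EE f(\theta,\xi_1).
\]
The grid $G_\nu=B_\nu\cap\nu^{-1}\mathbb Z^Q$ has at most $(3\nu^2)^Q$ points. Rounding coordinates toward zero sends each point of $B_\nu$ to a point of $G_\nu$ at distance at most $\sqrt Q/\nu$. By Proposition \ref{prop:growth}, $Z_\nu$ is $2C\nu^{3/4}$-Lipschitz on $B_\nu$, so
\[
\sup_{B_\nu}|Z_\nu|\leqslant\max_{G_\nu}|Z_\nu|+2C\sqrt Q\,\nu^{-1/4}.
\]
By the inequality of \citet{hoeffding}, an average of $\nu$ independent variables with values in $[0,b]$ deviates from its mean by more than $t>0$ with probability at most $2\exp(-2\nu t^2/b^2)$. Here we may take $b=C\nu^{2Hq\gamma}$, whence
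\begin{equation}\label{eq:tail}
\PP\Big(\max_{G_\nu}|Z_\nu|>t\Big)\leqslant2(3\nu^2)^Q\exp\big(-2t^2\nu^{1-4Hq\gamma}/C^2\big).
\end{equation}
This is summable in $\nu$ for each $t>0$. By the Borel--Cantelli lemma, $\sup_{B_\nu}|Z_\nu|\to0$ almost surely. The two risks have the same data term, and $B_N\subseteq B_{n_e}\cap B_{n_r}$. Therefore, almost surely,
\begin{equation}\label{eq:delta}
\delta:=\sup_{\theta\in B_N}|R_{n,n_e,n_r}(u_\theta)-\mathscr R_n(u_\theta)|\longrightarrow0\qquad\text{as }n_e,n_r\to\infty .
\end{equation}

\paragraph{Step 2: Comparison with a fixed network}
Since $h$ and the $\mathscr F_k(0,\cdot)$ are bounded,
\[
R^{(\mathrm{ridge})}(0)\leqslant I:=\frac{\lambda_d}n\sum_{i=1}^n\|Y_i\|_2^2+\sup_Ef_e(0,\cdot)+\sup_\Omega f_r(0,\cdot)<\infty .
\]
Fix $\theta\in\R^Q$, and take $N$ so large that $\theta\in B_N$ and $(I+1)N^\kappa\leqslant N^{2\gamma}$. For all large $p$, we have $N^{-\kappa}\|\hat\theta_p\|_2^2\leqslant R^{(\mathrm{ridge})}(\hat\theta_p)\leqslant I+1$, so $\hat\theta_p\in B_N$. Consequently,
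\[
\limsup_{p\to\infty}\mathscr R_n(u_{\hat\theta_p})
\leqslant\inf R^{(\mathrm{ridge})}+\delta
\leqslant\mathscr R_n(u_\theta)+\lr\|\theta\|_2^2+2\delta .
\]
Let $n_e,n_r\to\infty$, and then take the infimum over $\theta$. This gives the upper bound. The lower bound holds because $u_{\hat\theta_p}\in\NN_H(D)$.\qed

\subsection{Proof of Theorem \ref{thm:bias}}

Almost surely, Theorem \ref{thm:main} holds for all $D$ at once. If $K$ bounds the orders of the $\mathscr F_k$, then $\mathscr R_n$ is continuous on $C^\infty(\bar\Omega,\R^{d_2})$ for the $C^K(\Omega)$ norm. By Proposition \ref{prop:density}, its infimum over $\NN_H(D)$ decreases to its infimum over $C^\infty(\bar\Omega,\R^{d_2})$.\qed

\section{Proofs of Section \ref{sec:strong}}

\subsection{Proof of Theorem \ref{thm:strong}}

The operators are affine with bounded coefficients. By \eqref{eq:embed}, we can thus write $\mathscr R_n(u)=\|Tu-y\|^2$, where $T$ is a bounded linear map from $V$ to the Hilbert space $(\R^{d_2})^n\times L^2(\mu_E,\R^{d_2})\times L^2(\Omega)^M$ and $y$ belongs to that space. Set $\hat u_n=(T^*T+\lambda_t)^{-1}T^*y$. Completing the square gives, for all $u\in V$,
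\begin{equation}\label{eq:square}
\Rreg(u)-\Rreg(\hat u_n)=\|T(u-\hat u_n)\|^2+\lambda_t\|u-\hat u_n\|_V^2 .
\end{equation}
So $\hat u_n$ is the unique minimizer. By (S), $\Rreg(\hat u_n)$ is also the infimum of $\Rreg$ over $C^\infty(\bar\Omega,\R^{d_2})$.

Now add to the system the operators $\sqrt{\lambda_t}\,\partial^\alpha u_i$, for $|\alpha|\leqslant m+1$ and $1\leqslant i\leqslant d_2$. The enlarged system has $q=m+2$, ridge risk $R^{(\mathrm{reg})}$, and theoretical risk $\Rreg$. By Theorem \ref{thm:bias}, the left-hand side of \eqref{eq:square} at $u=u_{\hat\theta_p}$ has iterated limit zero. Hence so does $\|u_{\hat\theta_p}-\hat u_n\|_V$.\qed

\subsection{Proof of Theorem \ref{thm:solver}}

The difference of the risks of the enlarged system is affine in $\lambda_t$. Thus \eqref{eq:delta} for two values of $\lambda_t$ implies it for all values, and the null set in Theorem \ref{thm:strong} can be chosen independently of $\lambda_t$. It remains to show that $\hat u_n\to u^\star$ in $V$ as $\lambda_t\to0$.

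By assumption, $y=Tu^\star$ and $T$ is injective. Hence $\hat u_n-u^\star=-\lambda_t(T^*T+\lambda_t)^{-1}u^\star$. Let $\omega$ be the spectral measure of $T^*T$ associated with $u^\star$. It is a finite measure on $[0,\infty)$, with no atom at $0$ because $T^*T$ is injective. By dominated convergence,
\[
\|\hat u_n-u^\star\|_V^2=\int\Big(\frac{\lambda_t}{s+\lambda_t}\Big)^2d\omega(s)\longrightarrow0,
\]
as required.\qed

\subsection{Proof of Theorem \ref{thm:hybrid}}

The maps $\sqrt{\err}$ and $\sqrt{\PI}$ are Lipschitz on $V$. By Theorem \ref{thm:strong}, the two iterated limits are therefore $\err(\hat u_n)$ and $\PI(\hat u_n)$. These are random variables: by the H\"older embedding in (S), $T$ depends continuously on the $\bX_i$ in operator norm, so $\hat u_n$ depends continuously on the data.

\paragraph{Step 1: Replacing one observation}
Let $\hat u_n'$ be the minimizer obtained when $(\bX_1,Y_1)$ is replaced by a new independent copy $(\bX',Y')$. The residuals $a=\|\hat u_n(\bX_1)-Y_1\|_2$ and $a'=\|\hat u_n'(\bX')-Y'\|_2$ have the same law. The part common to the two risks is
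\[
\Phi(u)=\Rreg(u)-\frac{\lambda_d}n\|u(\bX_1)-Y_1\|_2^2 .
\]
The first-order optimality conditions and \eqref{eq:embed} give $\|\nabla\Phi(\hat u_n)\|_V\leqslant2c\lambda_da/n$ and $\|\nabla\Phi(\hat u_n')\|_V\leqslant2c\lambda_da'/n$. Since $\Phi-\lambda_t\|\cdot\|_V^2$ is convex,
\[
2\lambda_t\|\hat u_n-\hat u_n'\|_V\leqslant\|\nabla\Phi(\hat u_n)-\nabla\Phi(\hat u_n')\|_V\leqslant2c\lambda_d(a+a')/n .
\]
With $\eta=c^2\lambda_d/(n\lambda_t)$, it follows that $\|\hat u_n(\bX')-Y'\|_2\leqslant a'+\eta(a+a')$. Using $\EE(\varepsilon\mid\bX)=0$ and Minkowski's inequality, we obtain
\begin{equation}\label{eq:stab}
\EE\,\err(\hat u_n)+\sigma^2=\EE\|\hat u_n(\bX')-Y'\|_2^2\leqslant(1+2\eta)^2\,\EE a^2 .
\end{equation}

\paragraph{Step 2: Comparison with $u^\star$}
Take expectations in $\Rreg(\hat u_n)\leqslant\Rreg(u^\star)$. As the observations are exchangeable,
\[
\lambda_d\,\EE a^2+\EE\,\PI(\hat u_n)\leqslant\lambda_d\sigma^2+\PI(u^\star)+\lambda_t\|u^\star\|_V^2 .
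\]
Combining this with \eqref{eq:stab} and $1-(1+2\eta)^{-2}\leqslant4\eta$ yields
\[
\frac{\lambda_d}{(1+2\eta)^2}\,\EE\,\err(\hat u_n)+\EE\,\PI(\hat u_n)\leqslant\PI(u^\star)+\lambda_t\|u^\star\|_V^2+4\eta\lambda_d\sigma^2 .
\]
For the stated hyperparameters, $\eta=c^2n^{-1/2}\leqslant c^2$ and the right-hand side equals $\PI(u^\star)+A/\log n$. Both bounds follow.

\paragraph{Step 3: Exchanging limits and expectations}
Suppose that $\hat\theta$ is an exact minimizer and that $\varepsilon$ has all moments. We use the notation of Appendix \ref{app:cons} for the enlarged system. Then $I$ has all moments and $\|\hat\theta\|_2^2\leqslant IN^\kappa$. Let $\mathcal E$ be the event on which $IN^\kappa\leqslant N^{2\gamma}$ and $\delta\leqslant1$. Almost surely it occurs for all large $N$, and Markov's inequality and \eqref{eq:tail} give $\PP(\mathcal E^c)=O(1/N)$.

On $\mathcal E$, we have $\Rreg(u_{\hat\theta})\leqslant I+1$. In all cases the data term is at most $I$, so Proposition \ref{prop:growth} gives $\Rreg(u_{\hat\theta})\leqslant I+2C((I+1)N^\kappa)^{Hq}$. By the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes $O(N^{\kappa Hq-1/2})=o(1)$ to $\EE\,\Rreg(u_{\hat\theta})$. Dominated convergence, first in $n_e,n_r$ and then in $D$, shows that $\EE\,\Rreg(u_{\hat\theta})\to\EE\,\Rreg(\hat u_n)$. By \eqref{eq:square}, $\EE\|u_{\hat\theta}-\hat u_n\|_V^2\to0$. Since $\sqrt{\err}$ and $\sqrt{\PI}$ are Lipschitz, $\EE\,\err(u_{\hat\theta})\to\EE\,\err(\hat u_n)$ and $\EE\,\PI(u_{\hat\theta})\to\EE\,\PI(\hat u_n)$.\qed

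\end{document}
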